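\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{cite}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathscr A}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}{\large\bf
An extended Fock space and\\ infinitely divisible Wightman fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
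\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
A Wightman field is called infinitely divisible if, for each $k$, it has the same vacuum expectation values as a sum of $k$ independent copies of another field. In 1975, Hegerfeldt reduced the classification of Wightman fields to that of prime fields and infinitely divisible fields. We determine all infinitely divisible fields with a mass gap: in each space-time dimension $d\ge2$, they are exactly the massive generalized free fields. No isolated mass shell is assumed. For the proof, we realize the field, like a L\'evy white noise, as a sum of creation, neutral, and annihilation operators in a Fock space. For a white noise, the non-Gaussian part of the one-particle space is carried by the diagonals. For a massive field, it is exponentially concentrated near the diagonals, and we show that locality and positivity of energy then force it to vanish. It follows that a massive field is a sum of a generalized free field and countably many prime fields, all independent, and that massive fields admit no Poisson limit theorem. The mass gap cannot be omitted: for $d=2$, we construct infinitely divisible Wightman fields which have a unique vacuum and are not generalized free. The case $d\ge3$ without a mass gap remains open.
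}

\section{Infinite divisibility in infinite dimensions}

\subsection{L\'evy white noise and the diagonals}\label{sub:noise}

Let $\nu$ be a probability measure on $\R$ with a finite exponential moment. The centered L\'evy white noise $\omega$ on $\R^d$ with Kolmogorov measure $\nu$ has cumulants
\begin{equation}\label{noisecum}
T_n(f_1\otimes\dots\otimes f_n)=\int_\R s^{n-2}\,\nu(ds)\int_{\R^d}f_1(x)\dotsm f_n(x)\,dx,\quad n\ge2.
\end{equation}
Bo\.zejko, Lytvynov, and Rodionova \cite{BLR} studied this noise and its anyon counterparts through the representation
\begin{equation}\label{noise}
\la\omega,f\ra=a^+(f\otimes1)+a^0(f\otimes s)+a^-(f\otimes 1)
\end{equation}
in the Fock space over $L^2(\R^d\times\R,dx\otimes\nu)$. By orthogonalizing the polynomials in $\omega$, they arrived at an extended Fock space, whose norm charges the diagonals. For example, in the boson case, the orthogonal polynomial of second order with a symmetric kernel $f^{(2)}$ has squared norm
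\[
2\int|f^{(2)}(x,y)|^2\,dx\,dy+\operatorname{Var}(\nu)\int|f^{(2)}(x,x)|^2\,dx.
\]

The origin of the last term will guide us. By \eqref{noise}, the vector $\la\omega,f\ra\la\omega,g\ra\Omega$ has the one-particle component $(fg)\otimes s$. This component has two properties. It vanishes identically only for the Gaussian noise, $\nu=\delta_0$. And it vanishes, for every $\nu$, when $f$ and $g$ have disjoint supports. Thus, all that is non-Gaussian in the noise sits in a vector-valued distribution supported by the diagonal.

\subsection{Infinitely divisible Wightman fields}

Two quantum fields $\phi'$ and $\phi''$ can be added independently, by forming $\phi'\otimes\mathbf1+\mathbf 1\otimes\phi''$. The Wightman axioms are preserved, and the truncated vacuum expectation values add. The corresponding operation on states is Borchers' $s$-product, the analog of convolution. A field is called prime if it has only trivial decompositions of this kind, and infinitely divisible if it has a $k$-th root for each $k\in\mathbb N$. Hegerfeldt \cite{Heg} proved the following analog of Khinchin's factorization theorem.

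\begin{theorem}[\cite{Heg}]\label{thm:heg}
Each Wightman state is the $s$-product of an infinitely divisible Wightman state and at most countably many prime ones.
\end{theorem}

This leads to the problem of describing the infinitely divisible fields. The evident examples are the generalized free fields \cite{Greenberg}, which play the role of Gaussian laws. Are there others, that is, does a relativistic analog of the Poisson or gamma noise exist? To the best of our knowledge, this question has not been answered.

Let us recall what is known. It is pointed out in \cite{Heg} that the prime factors are the ones relevant for nontrivial scattering. However, scattering theory needs an isolated mass shell, and a field with trivial scattering need not be generalized free, as the Wick square shows. The classical characterizations of generalized free fields start from other hypotheses, such as the vanishing of all truncated functions of high order \cite{Robinson}, or a commutator that is linear in the field \cite{Baumann}. Albeverio, Gottschalk, and Wu \cite{AGW} constructed non-Gaussian models from convoluted L\'evy white noise which satisfy the Wightman axioms other than positivity, and they obtained a partial negative result on positivity for these models.

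\subsection{The relativistic problem --- an introduction}

We answer the question for all fields with a mass gap, and we show that the answer can change when there is no gap.

The idea is to follow the one-particle component from subsec.~\ref{sub:noise}. It is defined for each infinitely divisible field. In the presence of a mass gap, it decays exponentially when its two arguments are moved apart in a spacelike direction. If it vanished there exactly, we would be in the situation of the no-go theorems for localized relativistic particles \cite{Borchers,Malament}. To make use of mere decay, we move the two arguments along two different light rays and put a third operator between them. This shows that no polynomial in the field connects states with small $P^0+P^1$ to states with small $P^0-P^1$. A doubling argument then shows that the component is zero.

Several ingredients are known. The Fock realization in Section~\ref{sec:levy} goes back to the theory of factorizable representations, see \cite{Araki,Heg,Schurmann}. Lemma~\ref{lem:diag} uses Fredenhagen's proof of the cluster theorem \cite{Fredenhagen}. The principle that locality constrains the lower boundary of the spectrum, which underlies Lemma~\ref{lem:double}, is familiar from \cite{BB}. Our two-dimensional example is built from the exponentials of the massless free field \cite{Wightman,DM}.

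Section~\ref{sec:levy} contains the definitions and the Fock realization. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

One case is not settled here. We do not know whether, for $d\ge3$, an infinitely divisible field with a unique vacuum and no mass gap must be generalized free.

\section{L\'evy fields on Minkowski space}\label{sec:levy}

\subsection{Wightman states and truncated functionals}

Let $X:=\R^d$, $d\ge2$, with the form $x\cdot y=x^0y^0-x^1y^1-\dots-x^{d-1}y^{d-1}$ and the standard basis $e_0,\dots,e_{d-1}$. For $m\ge0$, we denote
\[
V_m:=\{p\in X\mid p^0\ge0,\ p\cdot p\ge m^2\}.
\]
The Borchers algebra is the locally convex direct sum
\[
\A:=\C\oplus\bigoplus_{n\ge1}\mathscr S(X^n),
\]
with the tensor product as multiplication and with involution $f^*(x_1,\dots,x_n):=\overline{f(x_n,\dots,x_1)}$. We denote by $\A_j$ the sum of the components with $n\ge j$, and by $\alpha_x$ the automorphism of translation by $x\in X$. For an open set $O\subset X$, let $\A_1(O)$ consist of those elements of $\A_1$ whose $n$-th component has compact support in $O^n$ for each $n$. Elements of $\A_1(X)$ are called local. They are dense in $\A_1$, and products of two local elements span a dense subspace of $\A_2$.

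We call a function \emph{moderate} if it is smooth and each of its derivatives is polynomially bounded. For a moderate function $F$, we write $F(x)=\int e^{ip\cdot x}D(dp)$ with a tempered distribution $D$, and we set $\spec F:=\operatorname{supp}D$. On $\R$ and $\R^2$, the dot means here the Euclidean product.

Consider the following conditions on a continuous linear functional $S=(S_n)_{n\ge0}$ on $\A$.
\begin{enumerate}
\item[(H)] $S(A^*)=\overline{S(A)}$ for all $A\in\A$.
\item[(I)] $S$ is invariant under the proper orthochronous Poincar\'e group.
\item[(L)] $S(YABZ)=S(YBAZ)$ for all $Y,Z\in\A$, $A\in\A_1(O_1)$, $B\in\A_1(O_2)$, whenever $O_1$ and $O_2$ are spacelike separated.
\item[(S$_m$)] For all $A,B\in\A_1$, the function $x\mapsto S(A\,\alpha_xB)$ has spectrum in $V_m$.
\end{enumerate}
A \emph{Wightman state} is a functional $W$ which satisfies (H), (I), (L), (S$_0$), is normalized by $W(1)=1$, and is positive: $W(A^*A)\ge0$ for $A\in\A$. It determines a Hermitian scalar field with a cyclic vacuum $\Omega$, see \cite{SW}. We say that $W$ has \emph{mass gap} $m>0$ if the energy-momentum spectrum on $\Omega^\perp$ lies in $V_m$. In particular, the vacuum is then unique.

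The truncated functional $T$ of $W$ is defined by $T(1)=0$ and
\begin{equation}\label{trunc}
W_n(x_1,\dots,x_n)=\sum_{\theta}\ \prod_{\{i_1<\dots<i_r\}\in\theta}T_r(x_{i_1},\dots,x_{i_r}),
\end{equation}
where $\theta$ runs over the partitions of $\{1,\dots,n\}$. We abbreviate \eqref{trunc} by $W=\Exp T$. It is standard that $T$ satisfies (H), (I), (L), (S$_0$) if and only if $W$ does, and that $T$ satisfies (S$_m$) if $W$ has mass gap $m$, see \cite{Jost}.

The $s$-product of $\Exp T'$ and $\Exp T''$ is $\Exp(T'+T'')$. Hence, a Wightman state $\Exp T$ is \emph{infinitely divisible} if and only if $\Exp(T/k)$ is positive for each $k\in\mathbb N$. It is \emph{generalized free} if $T_n=0$ for all $n\ge3$. Note that we allow a constant one-point function.

\subsection{The Fock realization and its diagonal part}

A \emph{L\'evy functional} is a functional $T$ with $T(1)=0$ which satisfies (H), (I), (L), (S$_0$), and
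\begin{equation}\label{condpos}
T(A^*A)\ge0,\quad A\in\A_1.
\end{equation}
For such a $T$, we denote by $\K$ the Hilbert space obtained from $\A_1$ with the form $T(A^*B)$, and by $\eta:\A_1\to\K$ the canonical map. Thus, $\eta$ is continuous, $\mathcal D:=\eta(\A_1)$ is dense, and
\[
\la\eta(A),\eta(B)\ra=T(A^*B).
\]
Scalar products are antilinear in the first argument. Since $\|\eta(GA)\|^2\le\|\eta(A)\|\,\|\eta(G^*GA)\|$, the formula
\[
\pi(G)\eta(A):=\eta(GA),\quad G\in\A,\ A\in\A_1,
\]
defines a $*$-representation of $\A$ on $\mathcal D$. Furthermore, $U(x)\eta(A):=\eta(\alpha_xA)$ defines a strongly continuous unitary group $U(x)=e^{iP\cdot x}$. The joint spectrum of $P$ lies in $V_0$, and it lies in $V_m$ if (S$_m$) holds.

By analogy with \eqref{noise}, we define, on the algebraic symmetric Fock space over $\mathcal D$,
\begin{equation}\label{fock}
\phi(f):=a^+(\eta(f))+a^0(\pi(f))+a^-(\eta(\bar f))+T(f)\mathbf 1,\quad f\in\mathscr S(X).
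\end{equation}
Here $a^0$ denotes the differential second quantization. The following result is known, compare \cite{Heg,Schurmann}. We recall its proof in subsec.~\ref{sub:proofschoen}.

\begin{proposition}\label{prop:schoen}
Let $T(1)=0$ and let $T$ satisfy {\rm(H), (I), (L), (S$_0$)}. The following statements are equivalent.

{\rm(i)} $\Exp(tT)$ is positive for a sequence of values $t>0$ tending to zero.

{\rm(ii)} $T$ is a L\'evy functional.

{\rm(iii)} $\Exp(tT)$ is positive for all $t>0$.

In this case, $\Exp T$ is the vacuum state of the field \eqref{fock}.
\end{proposition}

If $T_1=0$, the one-particle component of $\phi(f)\phi(g)\Omega$ is $\eta(f\otimes g)$. We therefore define the \emph{diagonal part} of $\K$ by
\[
\K_2:=\overline{\eta(\A_2)}.
\]
This subspace is invariant under the $U(x)$. We have
\begin{equation}\label{K2}
\K_2=\{0\}\quad\Longleftrightarrow\quad T_n=0\text{ for all }n\ge3.
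\end{equation}
Indeed, for $f\in\mathscr S(X)$ and $B\in\A_2$, we have $T(fB)=\la\eta(\bar f),\eta(B)\ra$, while $\|\eta(B)\|^2$ involves only the $T_n$ with $n\ge4$.

\begin{remark}
For the functional \eqref{noisecum}, the same construction gives $\K=L^2(dx\otimes\nu)$ and $\eta(f^{(n)})(x,s)=f^{(n)}(x,\dots,x)s^{n-1}$. This explains our terminology.
\end{remark}

\section{Main results}\label{sec:main}

\subsection{Fields with a mass gap}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $T$ be a L\'evy functional. Assume that, for some $m>0$, the spectrum of $P$ on $\K_2$ lies in $V_m$. Then $\K_2=\{0\}$.

In particular, a Wightman state with a mass gap is infinitely divisible if and only if it is generalized free.
\end{theorem}

\begin{remark}
The proof uses invariance under translations only. Hence, it applies equally to finite multiplets of mutually local Bose fields of any spin.
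\end{remark}

\begin{remark}
It is essential that the vacuum be unique. If $W$ is any Wightman state, its restriction to $\A_1$ defines a L\'evy functional, which corresponds to a sum of a Poisson number of copies of the field. In general, the resulting state is not generalized free, but its vacuum is then degenerate.
\end{remark}

\subsection{Factorization and limit theorems}

Our first consequence removes the unknown infinitely divisible factor from Theorem~\ref{thm:heg}.

\begin{corollary}\label{cor:prime}
Let a Wightman state with a mass gap be the $s$-product of Wightman states $W'$ and $W''$. If $W'$ is infinitely divisible, then it is generalized free. Hence, each Wightman state with a mass gap is the $s$-product of a generalized free state and at most countably many prime states.
\end{corollary}

In models built from L\'evy white noise, such as those of \cite{AGW}, multiplying the intensity of the noise by $t$ replaces $T$ with $tT$. The next statement does not depend on the form of the model.

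\begin{corollary}\label{cor:int}
Let $T(1)=0$, let $T$ satisfy {\rm(H), (I), (L), (S$_m$)} with $m>0$, and let $T_n\ne0$ for some $n\ge3$. Then there exists $t_0>0$ such that $\Exp(tT)$ is not positive for any $t\in(0,t_0)$.
\end{corollary}

In probability theory, a Lindeberg-type condition is needed to exclude Poisson limits. For massive fields, no such condition is required.

\begin{corollary}\label{cor:clt}
Let $\phi_1,\phi_2,\dots$ be Wightman fields with a common mass gap $m>0$. Assume that, as $k\to\infty$, the vacuum expectation values of the sum of $k$ independent copies of $\phi_k$ converge in the sense of tempered distributions. Then the limit is generalized free.
\end{corollary}

\subsection{Fields without a mass gap in two dimensions}

Let $d=2$. For $\zeta\in\C^2$, we set $\zeta^\pm:=\zeta^0\pm\zeta^1$. On the tube $\mathcal T:=\{\zeta\mid\Im\zeta^+>0,\ \Im\zeta^->0\}$, we define
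\[
\Lambda(\zeta):=\log(-i\zeta^+)+\log(-i\zeta^-),
\]
with the principal branch of the logarithm. We fix an even function $g\in C_c(\R)$ such that $g\ge0$ and $g(0)>0$. For $n\ge2$ and for $z_1,\dots,z_n\in\C^2$ with $z_{j+1}-z_j\in\mathcal T$ for all $j$, we define
\begin{equation}\label{example}
T_n(z_1,\dots,z_n):=\int_{p_1+\dots+p_n=0}\ \prod_{j=1}^ng(p_j)\,\exp\bigg[\sum_{j<k}p_jp_k\Lambda(z_k-z_j)\bigg]dp_1\dotsm dp_{n-1}.
\end{equation}
We also set $T_0:=0$ and $T_1:=0$.

\begin{theorem}\label{thm:2d}
The functions \eqref{example} have tempered boundary values, and these form a L\'evy functional $T$. The state $\Exp T$ is an infinitely divisible Wightman state with a unique vacuum, and $T_n\ne0$ for all $n\ge2$.
\end{theorem}

\begin{remark}
Informally, \eqref{example} describes the field $\int g(p)\,{:}e^{ip\chi(x)}{:}\,dp$, where $\chi$ is the massless free field and its zero mode is distributed according to the Lebesgue measure. This infinite measure serves as a L\'evy measure, and $\Exp T$ describes the corresponding Poisson superposition.
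\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:schoen}}\label{sub:proofschoen}

For $A\in\A_1$, formula \eqref{trunc} gives $\Exp(tT)(A^*A)=tT(A^*A)+O(t^2)$. Hence, (i) implies (ii).

Assume (ii), and expand $\la\Omega,\phi(f_1)\dotsm\phi(f_n)\Omega\ra$ by using \eqref{fock}. The terms are indexed by the partitions of $\{1,\dots,n\}$. A singleton $\{i\}$ contributes $T(f_i)$. A block $\{i_1<\dots<i_r\}$ with $r\ge2$ corresponds to a particle which is created at the place $i_r$, is acted on at the intermediate places, and is annihilated at the place $i_1$. It contributes
\[
\la\eta(\bar f_{i_1}),\pi(f_{i_2})\dotsm\pi(f_{i_{r-1}})\eta(f_{i_r})\ra=T(f_{i_1}\otimes\dots\otimes f_{i_r}).
\]
So the vacuum state of $\phi$ is $\Exp T$, which is therefore positive. The same applies to $tT$, and we get (iii). Evidently, (iii) implies (i).

\subsection{Proof of Theorem \ref{thm:main}}

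We will use three standard facts about moderate functions.
\begin{enumerate}
\item[(F1)] If $F:\R\to\C$ vanishes on a half-line and $\spec F\ne\R$, then $F=0$.
\item[(F2)] If $F:X\to\C$ vanishes on a nonempty open set and $\spec F\subset V_0$, then $F=0$.
\item[(F3)] For $H:\R^2\to\C$, the spectrum of $v\mapsto H(v,v)$ lies in the closure of $\{p+q\mid(p,q)\in\spec H\}$.
\end{enumerate}
The first two follow from the uniqueness theorem for boundary values of holomorphic functions \cite[Ch.~2]{SW}. The third is clear for Schwartz functions. In general, one multiplies $H$ by $\chi(\delta\,\cdot)$, where $\chi$ is a Schwartz function with compact spectrum and $\chi(0)=1$, and lets $\delta\to0$.

We denote
\[
\ell_\pm:=e_0\pm e_1,\qquad P_\pm:=P\cdot\ell_\pm\ge0,\qquad \W_\pm:=\{x\in X\mid\pm x^1>|x^0|\}.
\]
The wedges $\W_+$ and $\W_-$ are spacelike separated, and $\W_\pm+s\ell_\pm\subset\W_\pm$ for $s\ge0$. We write $\W_\pm^R:=\W_\pm\pm Re_1$. Each compact set is spacelike to both $\W_+^R$ and $\W_-^R$ for all large $R$.

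For $h\in C_c^\infty(\R)$, let $h(p)=\int\check h(s)e^{isp}\,ds$. If $B\in\A_1$, the integral $\int\check h(s)\alpha_{s\ell_\pm}B\,ds$ converges in $\A_1$, and $\eta$ maps it to $h(P_\pm)\eta(B)$. Hence, $h(P_\pm)\mathcal D\subset\mathcal D$ and
\begin{equation}\label{cutoff}
\pi(G)h(P_\pm)\eta(B)=\int\check h(s)\,\eta(G\,\alpha_{s\ell_\pm}B)\,ds,\quad G\in\A.
\end{equation}
In the same way, one treats functions of $P$ from $C_c^\infty(X)$. It follows that, for all $\xi\in\K$, $G\in\A$, and $B\in\A_1$, the moderate function $x\mapsto\la\xi,\eta(G\,\alpha_xB)\ra$ has spectrum in $V_0$. If $B$ is local, then $\alpha_xB\in\A_1(\W_\pm^R)$ for all $x$ from a nonempty open set. So (F2) implies the following form of the Reeh--Schlieder theorem:
\begin{equation}\label{RS}
\xi\perp\eta\big(G\A_1(\W_\pm^R)\big)\quad\Longrightarrow\quad\xi\perp\eta(G\A_1).
\end{equation}
In particular, taking $G=1$, we see that $\eta(\A_1(\W_\pm^R))$ is dense in $\K$.

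Our first step is the concentration near the diagonal. It is the only place where the mass gap is used.

\begin{lemma}\label{lem:diag}
Let $A\in\A_1(\W_-)$ and $B\in\A_1(\W_+)$. Denote $A_u:=\alpha_{u\ell_-}A$ and $B_v:=\alpha_{v\ell_+}B$. There exists a constant $C$ such that
\[
\|\eta(B_v^*A_u)\|\le Ce^{-m\sqrt{uv}},\quad u,v\ge0.
\]
\end{lemma}

\begin{proof}
The elements $A':=A^*A$ and $B':=BB^*$ are Hermitian and belong to $\A_2$. By (L),
\[
\|\eta(B_v^*A_u)\|^2=T(A_u^*B_vB_v^*A_u)=T(A'_uB'_v).
\]
By continuity, we may assume that $u,v>0$. Let
\[
r:=2\sqrt{uv},\qquad n:=r^{-1}(v\ell_++u\ell_-).
\]
Then $n$ is a future-directed timelike unit vector, so $P\cdot n\ge m$ on $\K_2$. The function
\[
F(t):=T(A'_u\,\alpha_{tn}B'_v)=\la\eta(A'_u),e^{itP\cdot n}\eta(B'_v)\ra
\]
extends continuously to $\Im z\ge0$, is holomorphic for $\Im z>0$, and satisfies
\[
|F(z)|\le C_0e^{-m\Im z},\qquad C_0:=\|\eta(A')\|\,\|\eta(B')\|.
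\]
For $|t|<r$, the relative translation
\[
v\ell_+-u\ell_-+tn=v(1+t/r)\ell_+-u(1-t/r)\ell_-
\]
belongs to $\W_+$. So the two factors in $F(t)$ are spacelike separated, and $F(t)$ is real by (H) and (L). By reflection, $F$ extends to the plane cut along $(-\infty,-r]$ and $[r,\infty)$, with $|F(z)|\le C_0e^{-m|\Im z|}$.

On this domain, let $w(z):=\sqrt{r^2-z^2}$ with $w(0)=r$. Since $(w+iz)(w-iz)=r^2$, we have $\Re w\le r+|\Im z|$. So $Fe^{mw}$ is bounded. On the cuts, $w$ is purely imaginary, and hence the boundary values of $|Fe^{mw}|$ do not exceed $C_0$. The Phragm\'en--Lindel\"of principle gives $|F(0)|\le C_0e^{-mr}$, which is the assertion.
\end{proof}

Next, we convert decay in a quadrant into a support property.

\begin{lemma}\label{lem:support}
Let $\Phi(u,v)=\int e^{-iup+ivq}D(dp,dq)$ be a moderate function, with $\operatorname{supp}D\subset[0,\infty)^2$. Assume that
\[
|\Phi(u,v)|\le Ce^{-m\sqrt{uv}},\quad u,v\ge0.
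\]
Then $D=0$ on the set $\{p+q<m/2\}$.
\end{lemma}

\begin{proof}
Choose $N\ge1$ so large that
\[
\Psi(u,v):=\Phi(u,v)(u-i)^{-N}(v+i)^{-N}
\]
and its derivatives up to order four are integrable. Then
\[
\Psi(u,v)=\int e^{-iup+ivq}\rho(p,q)\,dp\,dq,\qquad\rho\in L^1(\R^2),
\]
and $D=(\partial_p+1)^N(\partial_q+1)^N\rho$. Up to a constant factor, $\rho$ is the convolution of $D$ with $(pq)^{N-1}e^{-p-q}\chi_{[0,\infty)^2}(p,q)$. Hence, $\rho$ is supported by $[0,\infty)^2$. So $\Psi$ extends to a bounded continuous function on $\{\Im u\le0,\ \Im v\ge0\}$, holomorphic in the interior.

Fix $u_0,v_0\ge0$ and $\lambda>0$, and consider
\[
\zeta\mapsto\Psi(u_0+\lambda e^{-\zeta},\,v_0+\lambda e^{\zeta}),\quad0\le\Im\zeta\le\pi.
\]
This function is bounded by $\|\rho\|_1$ in the strip, and by $Ce^{-m\lambda}$ for real $\zeta$. The three lines theorem, applied at $\zeta=i\pi/2$, gives
\begin{equation}\label{laplace}
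\bigg|\int e^{-\lambda(p+q)}e^{-iu_0p+iv_0q}\rho(p,q)\,dp\,dq\bigg|\le(C\|\rho\|_1)^{1/2}e^{-m\lambda/2}.
\end{equation}
Let $\Delta:=\{(p,q)\in[0,\infty)^2\mid p+q<m/2\}$ and
\[
E(\lambda):=\int_\Delta e^{\lambda(m/2-p-q)}e^{-iu_0p+iv_0q}\rho(p,q)\,dp\,dq,\quad\lambda\in\C.
\]
This is an entire function of exponential type, bounded for $\Re\lambda\le0$. By \eqref{laplace}, it is also bounded for $\lambda>0$, because the integral of the same integrand over the complement of $\Delta$ is at most $\|\rho\|_1$ in modulus. Applying the Phragm\'en--Lindel\"of principle in the two right quadrants, we see that $E$ is bounded, hence constant. Since $E(\lambda)\to0$ as $\lambda\to-\infty$, we get $E(0)=0$.

Thus, the Fourier transform of $\rho\chi_\Delta$, which is an entire function, vanishes on a real quadrant. So $\rho=0$ a.e.\ on $\Delta$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:orth}
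For all $A,B,G\in\A_1$ and all $h,k\in C_c^\infty((-\infty,m/4))$,
\begin{equation}\label{orth}
\la h(P_-)\eta(A),\,\pi(G)k(P_+)\eta(B)\ra=0.
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $G$ is local. Choose $R>0$ so that the support of $G$ is spacelike to both wedges $\W_\pm^R$. Let $A\in\A_1(\W_-^R)$ and $B\in\A_1(\W_+^R)$, and set
\[
\Phi(u,v):=T(A_u^*GB_v)=\int e^{-iup+ivq}D(dp,dq).
\]
By \eqref{cutoff}, for arbitrary $h,k\in C_c^\infty(\R)$, the left hand side of \eqref{orth} equals $D(\bar h\otimes k)$. Since $P_\pm\ge0$, we get $\operatorname{supp}D\subset[0,\infty)^2$.

For $u,v\ge0$, condition (L) allows us to interchange $G$ and $B_v$. So
\[
\Phi(u,v)=T(A_u^*B_vG)=\la\eta(B_v^*A_u),\eta(G)\ra.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:diag},
\[
|\Phi(u,v)|\le C\|\eta(G)\|\,e^{-m\sqrt{uv}},\quad u,v\ge0.
\]
Lemma~\ref{lem:support} now gives \eqref{orth} for these $A$ and $B$.

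For a fixed $B$, the left hand side of \eqref{orth} is a norm continuous function of $\eta(A)$. By \eqref{RS}, formula \eqref{orth} therefore holds for all $A\in\A_1$. The same expression equals $\la\bar k(P_+)\pi(G^*)h(P_-)\eta(A),\eta(B)\ra$, so for a fixed $A$ it is norm continuous in $\eta(B)$. Hence, \eqref{orth} holds for all $B\in\A_1$. Finally, the expression is continuous in $G\in\A_1$, and local elements are dense.
\end{proof}

The next lemma is valid for each L\'evy functional. It shows that a light-cone momentum cannot be bounded away from zero on an invariant subspace of the diagonal part.

\begin{lemma}\label{lem:double}
Let $\mathcal L$ be a linear subspace of $\eta(\A_2)$ which is invariant under all $\pi(G)$ and $U(x)$. Assume that, for some $\varepsilon>0$, one of the operators $P_+$, $P_-$ has spectrum in $[\varepsilon,\infty)$ on $\overline{\mathcal L}$. Then $\mathcal L=\{0\}$.
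\end{lemma}

\begin{proof}
We treat $P_+$; for $P_-$, one interchanges the two wedges. It suffices to show that $\varepsilon$ can be replaced with $2\varepsilon$, since this step can be repeated.

For $\xi\in\overline{\mathcal L}$, $G,B\in\A_1$, and $k\in C_c^\infty((-\infty,\varepsilon))$, we have
\begin{equation}\label{gap}
\la\xi,\pi(G)k(P_+)\eta(B)\ra=0.
\end{equation}
For $\xi\in\mathcal L$, this holds because $\pi(G^*)\xi\in\mathcal L$. It extends to $\overline{\mathcal L}$ by continuity.

Let $\varepsilon\le\kappa<2\varepsilon$, and let $\xi\in\overline{\mathcal L}$ belong to the spectral subspace of $P_+$ for $[\varepsilon,\kappa]$. We must show that $\xi=0$. Let $G$ be local, choose $R$ so that its support is spacelike to $\W_+^R$, and let $B\in\A_1(\W_+^R)$. Consider the moderate functions
\[
F_1(v):=\la\xi,\eta(GB_v)\ra,\qquad F_2(v):=\la\xi,\eta(B_vG)\ra,
\]
where $B_v=\alpha_{v\ell_+}B$. By (L), $F_1(v)=F_2(v)$ for $v\ge0$. By \eqref{cutoff} and \eqref{gap},
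\[
\spec F_1\subset[\varepsilon,\infty).
\]
Next, $F_2(v)=H(v,v)$, where
\[
H(v,w):=\la e^{-ivP_+}\xi,\ \eta(B\,\alpha_{-w\ell_+}G)\ra.
\]
This function is moderate. Its frequencies in $v$ lie in $[\varepsilon,\kappa]$. Its frequencies in $w$ lie in $(-\infty,-\varepsilon]$, as we see by applying \eqref{gap} to the vector $e^{-ivP_+}\xi\in\overline{\mathcal L}$ with $G$ and $B$ interchanged. By (F3),
\[
\spec F_2\subset(-\infty,\kappa-\varepsilon].
\]
Since $\kappa-\varepsilon<\varepsilon$, the spectrum of $F_1-F_2$ omits an interval. By (F1), $F_1=F_2$ on $\R$. As the two spectra are disjoint, $F_1=0$.

Thus, $\xi\perp\eta(G\A_1(\W_+^R))$. By \eqref{RS}, $\xi\perp\eta(G\A_1)$ for each local $G$, and so $\xi\perp\K_2$. But $\xi\in\overline{\mathcal L}\subset\K_2$. Hence, $\xi=0$.
\end{proof}

We now apply Lemma~\ref{lem:double} twice. Let $\mathcal L_1$ be the linear span of the vectors
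\[
\pi(G)h(P_-)\eta(A),\qquad G,A\in\A_1,\quad h\in C_c^\infty((-\infty,m/4)).
\]
This subspace of $\eta(\A_2)$ is invariant under $\pi$ and $U$. By Proposition~\ref{prop:orth}, it is orthogonal to $k(P_+)\mathcal D$ for each $k\in C_c^\infty((-\infty,m/4))$. So $P_+\ge m/4$ on $\overline{\mathcal L_1}$, and therefore $\mathcal L_1=\{0\}$.

Let $\mathcal L_2$ be the linear span of the vectors $\pi(G)\eta(B)$ with $G,B\in\A_1$. It is also invariant under $\pi$ and $U$. For $A$ and $h$ as above,
\[
\la\pi(G)\eta(B),h(P_-)\eta(A)\ra=\la\eta(B),\pi(G^*)h(P_-)\eta(A)\ra=0,
\]
because $\mathcal L_1=\{0\}$. So $P_-\ge m/4$ on $\overline{\mathcal L_2}$, and therefore $\mathcal L_2=\{0\}$. Since $\mathcal L_2$ is dense in $\K_2$, we conclude that $\K_2=\{0\}$.

It remains to deduce the second statement. If $W=\Exp T$ is infinitely divisible and has mass gap $m$, then $T$ is a L\'evy functional satisfying (S$_m$). So $W$ is generalized free by the above and \eqref{K2}. Conversely, let $W$ be generalized free. For $A\in\A_1$ with first component $f$, we have
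\[
T(A^*A)=T_2(\bar f\otimes f)=W(\bar f\otimes f)-|W(f)|^2\ge0.
\]
So $W$ is infinitely divisible by Proposition~\ref{prop:schoen}. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Corollaries \ref{cor:prime}--\ref{cor:clt}}

For Corollary~\ref{cor:prime}, it suffices to show that $W'$ inherits the mass gap. Let $(\mathcal H',\phi',\Omega')$ and $(\mathcal H'',\phi'',\Omega'')$ correspond to $W'$ and $W''$. Their $s$-product is realized by $\phi=\phi'\otimes\mathbf1+\mathbf1\otimes\phi''$ on the cyclic subspace $\mathcal H\subset\mathcal H'\otimes\mathcal H''$ generated from $\Omega=\Omega'\otimes\Omega''$.

Let $J:\mathcal H\to\mathcal H'$ be the restriction of the map $\xi'\otimes\xi''\mapsto\la\Omega'',\xi''\ra\xi'$. This bounded operator intertwines the translations. Furthermore,
\[
J\phi(f_1)\dotsm\phi(f_n)\Omega=\phi'(f_1)\dotsm\phi'(f_n)\Omega'+\text{terms of lower order in }\phi'.
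\]
By induction on $n$, the range of $J$ is dense. Since $J\Omega=\Omega'$ and $\la\Omega',J\xi\ra=\la\Omega,\xi\ra$, the operator $J$ maps $\Omega^\perp$ onto a dense subspace of $(\Omega')^\perp$. Hence, the spectrum on $(\Omega')^\perp$ is contained in the spectrum on $\Omega^\perp$. We now apply Theorems~\ref{thm:main} and~\ref{thm:heg}.

If Corollary~\ref{cor:int} failed, $T$ would be a L\'evy functional by Proposition~\ref{prop:schoen}. This contradicts Theorem~\ref{thm:main} and \eqref{K2}.

For Corollary~\ref{cor:clt}, let $T^{(k)}$ be the truncated functional of $\phi_k$. By assumption, $kT^{(k)}$ converges to a functional $T$. Conditions (H), (I), (L), and (S$_m$) pass to the limit. Let $A\in\A_1$. In the expansion \eqref{trunc} of $k\Exp(T^{(k)})(A^*A)$, a partition with $r$ blocks contributes $O(k^{1-r})$. Hence,
\[
T(A^*A)=\lim_{k\to\infty}k\Exp(T^{(k)})(A^*A)\ge0.
\]
So $T$ is a L\'evy functional, and Theorem~\ref{thm:main} applies.

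\subsection{Proof of Theorem \ref{thm:2d}}

(i) (\emph{Temperedness, invariance, and spectrum}) For $c$ in a bounded subset of $\R$, there exist $C$ and $N$ such that
\[
|e^{c\Lambda(\zeta)}|\le C(1+|\zeta|)^N\bigg(1+\frac1{\Im\zeta^+}\bigg)^N\bigg(1+\frac1{\Im\zeta^-}\bigg)^N,\quad\zeta\in\mathcal T.
\]
Since $g$ has compact support, $T_n$ is a holomorphic function of the differences $z_{j+1}-z_j\in\mathcal T$ which obeys bounds of the same kind. By the theory of Fourier--Laplace transforms \cite[Sec.~IX.3]{RS}, it has a tempered boundary value, and (S$_0$) holds. Condition (I) follows from the invariance of $\Lambda$ under the boosts $\zeta^\pm\mapsto e^{\pm s}\zeta^\pm$. Condition (H) follows from
\begin{equation}\label{conj}
\Lambda(-\bar\zeta)=\overline{\Lambda(\zeta)}.
\end{equation}

(ii) (\emph{Locality}) At a real spacelike point $x$, the numbers $x^+$ and $x^-$ have opposite signs. So $\Lambda$ extends analytically to a neighborhood of $x$, and
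\[
\Lambda(x)=\log|x\cdot x|=\Lambda(-x).
\]
Fix $j$, and separate the factor $\exp[p_jp_{j+1}\Lambda(z_{j+1}-z_j)]$ from the integrand in \eqref{example}. Where $x_{j+1}-x_j$ is spacelike, this factor has a smooth boundary value, symmetric in $x_j$ and $x_{j+1}$. The product of the other factors is holomorphic, with bounds as in (i), in the larger tube in which no condition is imposed on $\Im(z_{j+1}-z_j)$. Hence, its boundary value does not depend on the order of $\Im z_j$ and $\Im z_{j+1}$. This product is symmetric under the interchange of $(z_j,p_j)$ and $(z_{j+1},p_{j+1})$. Integration over $p$ now gives (L).

At mutually spacelike points, the integrand in \eqref{example} is nonnegative, and it is positive for $p$ near zero. So $T_n\ne0$ for all $n\ge2$.

(iii) (\emph{Positivity}) Let $\mathfrak h:=L^2((0,\infty),dk/k)\otimes\C^2$, and let $\Gamma(\mathfrak h)$ be the symmetric Fock space over $\mathfrak h$. Its exponential vectors satisfy $\la e(b),e(b')\ra=\exp\la b,b'\ra$. Let $o:=(i/2,0)\in\mathcal T$, so that $\Lambda(o-\bar o)=0$. For $z\in\mathcal T$, we define $b(z)\in\mathfrak h$ by
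\[
b(z)_\pm(k):=e^{ikz^\pm}-e^{iko^\pm}.
\]
By Frullani's integral and \eqref{conj},
\begin{equation}\label{frullani}
-\Lambda(w-\bar z)=\la b(z),b(w)\ra-\overline{\Lambda(z-\bar o)}-\Lambda(w-\bar o),\quad z,w\in\mathcal T.
\end{equation}

Let $n\ge1$ and let $\mathbf z=(z_1,\dots,z_n)$ be such that $z_1\in\mathcal T$ and $z_{j+1}-z_j\in\mathcal T$ for all $j$. For $q\in\R$, we set
\begin{multline*}
\psi_q(\mathbf z):=\int_{p_1+\dots+p_n=q}\ \prod_{j=1}^ng(p_j)\,\exp\bigg[\sum_{j<k}p_jp_k\Lambda(z_k-z_j)-q\sum_jp_j\Lambda(z_j-\bar o)\bigg]\\
\times e\bigg(\sum_jp_jb(z_j)\bigg)\,dp_1\dotsm dp_{n-1}.
\end{multline*}
For $n=1$, the integral means evaluation at $p_1=q$. As a function of $q$, this vector is bounded and has compact support. So it defines an element $\psi(\mathbf z)$ of $L^2(\R,dq;\Gamma(\mathfrak h))$.

Let $\mathbf w=(w_1,\dots,w_l)$ be another such sequence. In formula \eqref{example} for $T_{n+l}(\bar z_n,\dots,\bar z_1,w_1,\dots,w_l)$, we denote the variable attached to $\bar z_j$ by $-p_j$ and the one attached to $w_k$ by $p'_k$. The constraint becomes $\sum_jp_j=\sum_kp'_k=:q$, and the mixed part of the exponent is
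\begin{equation}\label{mixed}
-\sum_{j,k}p_jp'_k\Lambda(w_k-\bar z_j).
\end{equation}
Inserting \eqref{frullani} into \eqref{mixed} and using \eqref{conj}, we obtain
\begin{equation}\label{kernel}
T_{n+l}(\bar z_n,\dots,\bar z_1,w_1,\dots,w_l)=\la\psi(\mathbf z),\psi(\mathbf w)\ra.
\end{equation}

For $f\in\mathscr S(X^n)$ and $\delta>0$, let
\[
\eta_\delta(f):=\int_{X^n}f(x_1,\dots,x_n)\,\psi(x_1+i\delta e_0,\dots,x_n+in\delta e_0)\,dx_1\dotsm dx_n,
\]
and extend $\eta_\delta$ to $\A_1$ by linearity. By \eqref{kernel} and (i),
\[
\la\eta_\delta(A),\eta_{\delta'}(B)\ra\to T(A^*B)\quad\text{as }\delta,\delta'\to0.
\]
This proves \eqref{condpos}, so $T$ is a L\'evy functional. It also shows that $\eta_\delta(A)$ converges in norm. Hence, we may identify $\K$ with a subspace of the closed linear span $\widetilde\K$ of the vectors $\psi(\mathbf z)$. By Proposition~\ref{prop:schoen}, $\Exp T$ is an infinitely divisible Wightman state.

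(iv) (\emph{Uniqueness of the vacuum}) By \eqref{kernel}, translating all components of $\mathbf z$ by $x\in X$ defines a unitary operator on $\widetilde\K$, which extends $U(x)$. Let $x=ae_1$ with $a\to\infty$. For a fixed $\zeta\in\mathcal T$, we have $\Lambda(\zeta+x)=2\log a+o(1)$. When $\mathbf w$ is translated by $x$, the only part of the exponent that changes is \eqref{mixed}. It becomes
\[
-2q^2\log a+o(1),
\]
uniformly in the variables $p_j,p_k'\in\operatorname{supp}g$. By dominated convergence, $\la\psi(\mathbf z),U(ae_1)\psi(\mathbf w)\ra\to0$. So $U(ae_1)\to0$ weakly on $\K$.

In the realization \eqref{fock}, translations act by the second quantization of $U(x)$. For $x=ae_1$, these operators therefore converge weakly to the projection onto $\C\Omega$. Hence, each translation invariant vector is a multiple of $\Omega$, and Theorem~\ref{thm:2d} is proved.

\end{document}
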